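\documentclass[12pt, reqno]{amsart}

\usepackage{amsthm, amsmath, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Op}{\mathcal{O}}
\newcommand{\up}{{\uparrow}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\cb}{\mathrel{\prec\!\!\prec}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\li}[1]{\liminf\nolimits_{#1}}

\begin{document}

\title[When is a product of locales countably compact]{When is a product of locales countably compact: A Tychonoff theorem for filters}
\author{Claude}
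\date{Autonomous unpublished manuscript}

\begin{abstract}
A product of two countably compact Tychonoff spaces need not even be pseudocompact. We show that this cannot happen for locales. To each filter $\F$ we attach a compactness property of frames, and prove that it is preserved by arbitrary coproducts of regular frames, as is its feeble version. In particular:
\begin{itemize}
\item Every product of countably compact regular locales is countably compact.
\item Every product of pseudocompact completely regular locales is pseudocompact.
\item If at least two of the nonzero completely regular locales $X_k$ are infinite, then $\beta\prod X_k=\prod\beta X_k$ iff each $X_k$ is pseudocompact.
\end{itemize}
Conversely, each nontrivial property of regular locales that passes to products, closed sublocales, and images is given on spaces by a class of filters. The product theorem fails without regularity.
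\end{abstract}

\maketitle

\section{Introduction}

One of the main reasons for passing from spaces to locales is that products become better behaved. The product of a family of locales is given by the coproduct $\bigoplus L_k$ of their frames. Even when the factors are sober spaces, it may be strictly larger than the topological product, which is only its spatial part. The additional pointless part repairs several well-known defects of topological products.

To describe what is known, we recall that a \emph{cover} of a frame $L$ is a subset whose join is $1$. The frame $L$ is \emph{countably compact} if every countable cover has a finite subcover, and \emph{feebly compact} if every countable cover has a finite subset whose join is dense. A completely regular frame is \emph{pseudocompact} if all its continuous real functions are bounded, which is equivalent to being feebly compact. For the frame $\Op S$ of opens of a space $S$, these notions have their usual meaning.

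The following results form the background of this paper.
\begin{itemize}
\item Compactness is preserved by products of locales, and Johnstone \cite{Joh81} showed that this does not require the axiom of choice.
\item Isbell \cite{Isb72} proved that paracompactness is preserved by products of regular locales. Dowker and Strauss \cite{DS77} did the same for the Lindel\"of property; see also Hohti \cite{Hoh02}. Both statements are false for spaces.
\item Nov\'ak \cite{Nov53} and Terasaka \cite{Ter52} constructed two countably compact Tychonoff spaces whose product is not pseudocompact.
\item Glicksberg \cite{Gli59} proved that, apart from trivial cases, the Stone-\v{C}ech compactification preserves a product of spaces iff the product is pseudocompact. By the previous item, it is not enough for the factors to be pseudocompact.
\item Bernstein \cite{Ber70} introduced compactness with respect to an ultrafilter, which is productive. Ginsburg and Saks \cite{GS75} showed that all powers of a space are countably compact iff it is compact with respect to some free ultrafilter on $\omega$. Kannan and Soundararajan \cite{KS81} showed that ultrafilters account for the properties of Hausdorff spaces that pass to products, closed subspaces, and continuous images. We refer to \cite{Lip13} for more recent work.
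\end{itemize}

Our main result is that the examples of Nov\'ak and Terasaka have no localic counterpart. For an arbitrary filter $\F$ we define $\F$-compact and feebly $\F$-compact frames, and prove that both properties are preserved by all coproducts of regular frames (Theorem~\ref{thm: main}). The cofinite filter on $\omega$ gives the product theorems for countable compactness and pseudocompactness. Other filters give them for initially $\lambda$-compact, linearly Lindel\"of, and weakly Lindel\"of frames. To the best of our knowledge, these five product theorems are new. The theorem of Dowker and Strauss and the Tychonoff theorem for regular frames are further special cases. It also follows that every regular locale has a countably compact reflection, which is false for spaces.

The proof depends on sublocales that have no points. \'Avila, Bezhanishvili, Morandi, and Zald\'ivar \cite{ABMZ19} showed that the frame $N(L)$ of nuclei on $L$ fails to be spatial exactly when the Esakia space of $L$ has a nonempty nuclear subset without nuclear points. We put such sublocales to use. Where the argument for spaces picks a sequence of points and an ultrafilter, we take the boolean sublocales given by the nuclei $w_a$ and form their reduced product. The resulting limit exists in all factors at once, and it need not be a point.

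We next prove Glicksberg's theorem in a form that is false for spaces: apart from trivial cases, the Stone-\v{C}ech compactification preserves a coproduct of frames iff each factor is pseudocompact (Theorem~\ref{thm: glicksberg}). We then show that filters are the only source of product theorems of this kind. We obtain analogues of the theorems of Ginsburg and Saks and of Kannan and Soundararajan, in which ultrafilters are replaced by arbitrary filters (Theorems~\ref{thm: GS} and~\ref{thm: KS}). The second of these uses Priestley duality, and we prove it for spatial frames only.

We finally return to the examples of Nov\'ak and Terasaka. We locate the nuclear set that restores countable compactness, and modify the examples to show that regularity cannot be weakened to being the frame of a Hausdorff space.

\section{Frames, nuclei, and coproducts} \label{sec: prelim}

This section collects the facts we need; for details see \cite{Joh82,PP12}. We work in ZFC. Let $L$ be a frame. We write $\to$ for its implication and $\lnot a$ for $a\to 0$. An element $a$ \emph{meets} $b$ if $a\wedge b\ne 0$. It is \emph{dense} if $\lnot a=0$, and \emph{regular} if $a=\lnot\lnot a$. Any meet of regular elements is regular, and so is $b\to a$ whenever $a$ is regular. The frame $L$ is \emph{nontrivial} if $0\ne 1$.

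The right adjoint of a frame homomorphism $h$ is denoted by $h_*$, and $h$ is \emph{dense} if $h_*(0)=0$. The frames $\up a$, with the homomorphisms $x\mapsto x\vee a$, are the \emph{closed quotients} of $L$. Every homomorphism $h$ factors as the closed quotient by $h_*(0)$ followed by a dense homomorphism.

For $a\in L$, the map $w_a(x)=(x\to a)\to a$ is a nucleus. Its fixpoints form a boolean frame $L_{w_a}$, whose bottom is $a$ and whose meets are those of $L$. The map $w_a:L\to L_{w_a}$ is a frame homomorphism, and $w_a(x)=a$ iff $x\le a$. Hence, for $x\in L$ and $b\in L_{w_a}$,
\begin{equation}\label{eq: w}
w_a(x)\wedge b=a \quad\mbox{iff}\quad x\le b\to a.
\end{equation}

We let $X_L$ be the Priestley (Esakia) space of prime filters of $L$, and $Y_L\subseteq X_L$ the set of completely prime filters. The space $X_L$ is a closed subspace of $\{0,1\}^L$, and $\varphi(a)=\{x\in X_L\mid a\in x\}$ defines a bounded lattice homomorphism from $L$ to the clopen subsets of $X_L$. The frame $L$ is \emph{spatial} if $Y_L$ separates its elements.

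Write $a\prec b$ if $\lnot a\vee b=1$. Write $a\cb b$ if there is a \emph{scale} from $a$ to $b$, that is, a family $(c_q)$ indexed by the rationals in $[0,1]$ with $a\le c_0$, $c_1\le b$, and $c_p\prec c_q$ for $p<q$. The frame $L$ is \emph{regular} if $b=\bigvee\{a\mid a\prec b\}$ for each $b$, and \emph{completely regular} if the same holds for $\cb$. Both properties pass to quotients and coproducts. In a regular frame each element is a join of regular elements. Dense homomorphisms are monomorphisms in the category of regular frames.

Let $L=\bigoplus_{k\in\Gamma}L_k$ be a coproduct with injections $\iota_k$. A \emph{box} is an element $x=\bigwedge_k\iota_k(x_k)$ where $x_k=1$ for all but finitely many $k$. The $x_k$ are its \emph{coordinates} and $\{k\mid x_k\ne1\}$ is its \emph{support}. For two factors we write $x_1\oplus x_2$ and speak of a \emph{rectangle}.

\begin{lemma} \label{lem: coproduct}
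Let $L=\bigoplus_{k\in\Gamma}L_k$.
\begin{enumerate}
\item Each element of $L$ is a join of boxes.
\item A box is $0$ iff one of its coordinates is $0$. If $x\le y$ are nonzero boxes, then $x_k\le y_k$ for each $k$.
\item If $c_k\in L_k$ and $c_k\ne 1$ for each $k$, then $\bigvee_k\iota_k(c_k)\ne1$.
\item If $r\in L$ is regular, then so is $(\iota_k)_*(r)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) are part of the standard construction of coproducts (see \cite[Ch.~IV]{PP12}).

(3). The homomorphism $L\to\bigoplus_k\up c_k$ sends this join to $0$, and its codomain is nontrivial by (2).

(4). Let $c\in L_k$. By (2), a box that does not meet $\iota_k(c)$ does not meet $\iota_k(\lnot\lnot c)$. Hence $\iota_k(\lnot\lnot c)\le\lnot\lnot\iota_k(c)$ by (1). For $c=(\iota_k)_*(r)$ this gives $\iota_k(\lnot\lnot c)\le r$, so $\lnot\lnot c\le c$.
\end{proof}

A \emph{compactification} of $L$ is a dense onto homomorphism $h:K\to L$ with $K$ compact and regular. Each completely regular frame has a Stone-\v{C}ech compactification $\beta L\to L$ \cite{BM80}. Compactifications are classified by strong inclusions, and $\beta L$ corresponds to $\cb$. This yields the following criterion.

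\begin{theorem} \cite{Ban90} \label{thm: beta}
A compactification $h:K\to L$ of a completely regular frame is isomorphic to the Stone-\v{C}ech compactification iff $h_*(\lnot a)\vee h_*(b)=1$ whenever $a\cb b$ in $L$.
\end{theorem}

\section{Compactness along a filter} \label{sec: filters}

In this section we define the properties to which the product theorem applies, and identify the classical ones among them. Let $\F$ be a filter on a set $I$, possibly improper. A statement holds for \emph{almost all} $i$ if the set of $i$ for which it holds is in $\F$. A subset of $I$ is \emph{positive} if its complement is not in $\F$. For a family $(a_i)_{i\in I}$ in a frame, we set
\[
\li{\F}a_i=\bigvee_{A\in\F}\ \bigwedge_{i\in A}a_i.
\]

\begin{definition}
Let $L$ be a frame.
\begin{enumerate}
\item We call $L$ \emph{$\F$-compact} if $\li{\F}a_i=1$ implies that $a_i=1$ for almost all $i$.
\item We call $L$ \emph{feebly $\F$-compact} if this implication holds for all families $(a_i)_{i\in I}$ of regular elements.
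\end{enumerate}
\end{definition}

For spaces the first condition asks for cluster points.

\begin{proposition} \label{prop: spaces}
Let $S$ be a space. Then $\Op S$ is $\F$-compact iff for each positive $J\subseteq I$ and each family $(s_i)_{i\in J}$ in $S$ there is $s\in S$ such that $\{i\in J\mid s_i\in U\}$ is positive for every neighborhood $U$ of $s$.
\end{proposition}

\begin{proof}
Given $(s_i)_{i\in J}$, let $U_i=S\setminus\overline{\{s_i\}}$ for $i\in J$ and $U_i=S$ otherwise. Then $\bigwedge_{i\in A}U_i$ is the complement of the closure of $\{s_i\mid i\in A\cap J\}$. So the points $s$ as in the statement are exactly those outside $\li{\F}U_i$, which proves one implication. For the other, let $(V_i)_{i\in I}$ be open sets such that $J=\{i\mid V_i\ne S\}$ is positive. Choose $s_i\notin V_i$ for $i\in J$. Then $\li{\F}V_i\subseteq\li{\F}U_i\ne S$.
\end{proof}

Thus, for an ultrafilter we obtain Bernstein's notion \cite{Ber70}. For other filters our condition is weaker than the existence of $\F$-limits, for which the same term is used in \cite{Lip13}.

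\begin{lemma} \label{lem: permanence}
Subframes and closed quotients of $\F$-compact frames are $\F$-compact.
\end{lemma}

\begin{proof}
A subframe of $L$ has the same joins as $L$, and its meets lie below those of $L$. In $\up a$, meets and nonempty joins are those of $L$. In both cases, a family whose lower limit is $1$ also has lower limit $1$ in $L$.
\end{proof}

The \emph{tail filter} of a directed set $D$ is the filter on $D$ generated by the sets $\up d$.

\begin{proposition} \label{prop: directed}
Let $\F$ be the tail filter of a directed set $D$.
\begin{enumerate}
\item $L$ is $\F$-compact iff each increasing cover $(c_d)_{d\in D}$ contains $1$.
\item $L$ is feebly $\F$-compact iff each increasing cover $(c_d)_{d\in D}$ has a dense member.
\end{enumerate}
\end{proposition}

\begin{proof}
If $(c_d)$ is an increasing cover, then $\li{\F}c_d=\li{\F}\lnot\lnot c_d=1$. This gives both left-to-right implications. Conversely, if $\li{\F}a_d=1$, then the elements $c_d=\bigwedge_{e\ge d}a_e$ form an increasing cover. If the $a_e$ are regular, then so is $c_d$, and a dense regular element is $1$. So in either case some $c_d$ is $1$, and then $a_e=1$ for all $e\ge d$.
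\end{proof}

\begin{example} \label{ex: properties}
Proposition~\ref{prop: directed} gives the following instances.
\begin{enumerate}
\item For $D=\omega$ we obtain countable compactness and feeble compactness.
\item For $D$ the finite subsets of an infinite cardinal $\lambda$ we obtain \emph{initial $\lambda$-compactness}: each cover of size at most $\lambda$ has a finite subcover. Requiring this for all $\lambda$ gives compactness.
\item Letting $D$ range over the uncountable regular cardinals, we obtain the \emph{linearly Lindel\"of} property: each cover that is a chain has a countable subcover.
\item Let $\kappa$ be a regular cardinal, and let $D$ range over the sets $[\lambda]^{<\kappa}$. We obtain the property that each cover has a subcover of size less than $\kappa$. Its feeble version says that each cover has a subset of size less than $\kappa$ with dense join. For $\kappa=\omega_1$ these are the \emph{Lindel\"of} and \emph{weakly Lindel\"of} properties.
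\end{enumerate}
\end{example}

A sequence $(u_n)$ in $L$ is \emph{locally finite} if there is a cover each member of which meets $u_n$ for only finitely many $n$. This says that $\li{\F}\lnot u_n=1$ for the cofinite filter $\F$. Hence $L$ is feebly compact iff it has no locally finite sequence of nonzero elements.

A completely regular frame is pseudocompact iff each cover of the form $a_0\cb a_1\cb\cdots$ contains $1$ (see \cite{BG96}). The next two lemmas are known. We include proofs for completeness.

\begin{lemma} \label{lem: locally finite}
If $(y_n)$ is locally finite and $x_n\cb y_n$ for each $n$, then $\bigvee x_n\cb\bigvee y_n$.
\end{lemma}

\begin{proof}
It suffices to prove this for $\prec$, since we can then take joins of scales. Suppose $w$ meets $y_n$ only for $n<m$. Then $w\wedge\bigwedge_{n<m}\lnot x_n\le\lnot\bigvee x_n$, so
\[
w=w\wedge\bigwedge_{n<m}(\lnot x_n\vee y_n)\le\lnot\Big(\bigvee x_n\Big)\vee\bigvee y_n.
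\]
Such elements $w$ form a cover.
\end{proof}

\begin{lemma} \label{lem: pseudocompact}
A completely regular frame is pseudocompact iff it is feebly compact.
\end{lemma}

\begin{proof}
If $a_n\prec a_{n+1}$ and $a_n$ is dense, then $a_{n+1}=1$. So feeble compactness implies pseudocompactness. Conversely, let $(u_n)$ be a locally finite sequence of nonzero elements. By complete regularity and interpolation, there are nonzero $u_n^m$ with $u_n^0=u_n$ and $u_n^{m+1}\cb u_n^m$. Let $s_m=\bigvee_{n\ge m}u_n^m$. By Lemma~\ref{lem: locally finite}, $s_{m+1}\cb s_m$, so $\lnot s_m\cb\lnot s_{m+1}$. The elements $\lnot s_m$ form a cover by local finiteness, and none of them is $1$. Thus, the frame is not pseudocompact.
\end{proof}

\section{When is a coproduct $\F$-compact?} \label{sec: main}

In this section we prove the product theorem. A bounded lattice homomorphism $f:L\to M$ between frames \emph{preserves covers} if $\bigvee f[U]=1$ for each cover $U$ of $L$. Such a map can be thought of as a convergent $M$-valued prime filter, and the following lemma produces its limit. The construction is familiar from the theory of completions and frame-valued filters (see \cite{BP96,BH02}).

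\begin{lemma} \label{lem: limit}
Let $L$ be regular and let $f:L\to M$ be a bounded lattice homomorphism that preserves covers. Then
\[
f^\circ(a)=\bigvee\{f(b)\mid b\prec a\}
\]
defines a frame homomorphism with $f^\circ\le f$.
\end{lemma}

\begin{proof}
Clearly $f^\circ$ is order preserving, $f^\circ\le f$, and $f^\circ(1)=1$. Since $b\prec a$ and $b'\prec a'$ imply $b\wedge b'\prec a\wedge a'$, it preserves binary meets. Let $S\subseteq L$ and $b\prec\bigvee S$. By regularity, the set $C=\{c\mid c\prec s\mbox{ for some }s\in S\}$ has the same join as $S$, so $\{\lnot b\}\cup C$ is a cover. Its image is a cover and $f(b)\wedge f(\lnot b)=0$. Therefore, $f(b)\le\bigvee f[C]\le\bigvee f^\circ[S]$. Thus, $f^\circ$ preserves joins.
\end{proof}

\begin{lemma} \label{lem: coordinates}
Let $L=\bigoplus_k L_k$ with each $L_k$ regular, and let $f:L\to M$ be a bounded lattice homomorphism. If each $f\iota_k$ preserves covers, then so does $f$.
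\end{lemma}

\begin{proof}
By Lemma~\ref{lem: limit}, there is a frame homomorphism $g:L\to M$ with $g\iota_k=(f\iota_k)^\circ\le f\iota_k$ for each $k$. Both $g$ and $f$ preserve finite meets, so $g\le f$ on boxes. Since $g$ preserves joins and $f$ is order preserving, $g\le f$ on all of $L$. If $U$ is a cover, then $1=\bigvee g[U]\le\bigvee f[U]$.
\end{proof}

We now have what we need for the main theorem.

\begin{theorem} \label{thm: main}
Let $\F$ be a filter and $\{L_k\mid k\in\Gamma\}$ a family of regular frames.
\begin{enumerate}
\item If each $L_k$ is $\F$-compact, then so is $\bigoplus_k L_k$.
\item If each $L_k$ is feebly $\F$-compact, then so is $\bigoplus_k L_k$.
\end{enumerate}
\end{theorem}

\begin{proof}
We prove both statements together. Let $L=\bigoplus_kL_k$ and let $(a_i)_{i\in I}$ be a family in $L$ with $\li{\F}a_i=1$. For (2) we assume in addition that each $a_i$ is regular.

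Let $B_i$ be the boolean frame $L_{w_{a_i}}$. Let $Q$ be the reduced product of the boolean algebras $B_i$ modulo $\F$. Its elements are the classes $[b_i]$ of families in $\prod_iB_i$, two families being identified when they agree for almost all $i$. Let $B$ be the MacNeille completion of $Q$. Then $B$ is a boolean frame, $Q$ is a subalgebra of $B$, and each nonzero element of $B$ lies above a nonzero element of $Q$. Define a bounded lattice homomorphism
\[
f:L\to B,\qquad f(x)=[w_{a_i}(x)].
\]

We claim that $f\iota_k$ preserves covers for each $k$. Let $U$ be a cover of $L_k$. It suffices to show that if $b=[b_i]\in Q$ satisfies $b\wedge f\iota_k(u)=0$ for all $u\in U$, then $b=0$. Set
\[
c_i=(\iota_k)_*(b_i\to a_i)\in L_k.
\]
Let $u\in U$. For almost all $i$ we have $w_{a_i}(\iota_k(u))\wedge b_i=a_i$, which by \eqref{eq: w} means that $u\le c_i$. Hence $u\le\li{\F}c_i$. Since $U$ is a cover, $\li{\F}c_i=1$. In case (2), each $b_i\to a_i$ is regular, so each $c_i$ is regular by Lemma~\ref{lem: coproduct}(4). Therefore, in both cases the assumption on $L_k$ yields that $c_i=1$ for almost all $i$. For these $i$ we have $b_i\to a_i=1$, so $b_i$ is the bottom $a_i$ of $B_i$. Thus, $b=0$, and the claim is proved.

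By Lemma~\ref{lem: coordinates}, $f$ preserves covers. The elements $x_A=\bigwedge_{i\in A}a_i$ with $A\in\F$ form a cover of $L$. But $w_{a_i}(x_A)=a_i$ for each $i\in A$, so $f(x_A)=0$. Consequently, $0=1$ in $B$, and hence in $Q$. This says that $a_i=1$ for almost all $i$.
\end{proof}

\begin{corollary} \label{cor: main}
\begin{enumerate}
\item Each coproduct of countably compact regular frames is countably compact.
\item Each coproduct of feebly compact regular frames is feebly compact.
\item Each coproduct of pseudocompact completely regular frames is pseudocompact.
\item Coproducts of regular frames preserve initial $\lambda$-compactness, the linearly Lindel\"of property, and the weakly Lindel\"of property.
\item \cite{DS77} Coproducts of regular frames preserve compactness and the Lindel\"of property.
\end{enumerate}
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm: main}, Example~\ref{ex: properties}, and Lemma~\ref{lem: pseudocompact}.
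\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm: main} involves no choices, so Corollary~\ref{cor: main}(1,2) holds in ZF. If each $B_i$ has two elements and $\F$ is the cofinite filter, then $Q=\mathcal{P}(\omega)/\mathrm{fin}$, and $f^\circ$ may be viewed as the limit of a sequence of points along a generic ultrafilter. Two countably compact spaces need not have any ordinary ultrafilter along which given sequences in them both converge. If they are regular, the generic one always serves.
\end{remark}

A reflective subcategory is closed under products. So the next corollary is false for countably compact regular spaces.

\begin{corollary} \label{cor: coreflection}
Let $\Phi$ be a class of filters. The regular frames that are $\F$-compact for each $\F\in\Phi$ form a coreflective subcategory of the category of regular frames. In particular, each regular locale has a countably compact regular reflection.
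\end{corollary}

\begin{proof}
Call this subcategory $\V$. It is closed under coproducts and closed quotients by Theorem~\ref{thm: main} and Lemma~\ref{lem: permanence}. Let $L$ be regular and let $h:M\to L$ be dense with $M$ regular. If $x,y\in M$ are regular and $h(x)=h(y)$, then $h(x\wedge\lnot y)=0$, so $x\le y$, and by symmetry $x=y$. Hence $|M|\le2^{|L|}$. Therefore, there is a set of representatives $h_\alpha:M_\alpha\to L$ of the dense homomorphisms into $L$ with domain in $\V$.

Factor the induced map $\bigoplus_\alpha M_\alpha\to L$ as a closed quotient followed by a dense homomorphism $c:C\to L$. Then $C\in\V$. Any homomorphism from a member of $\V$ to $L$ factors through some $h_\alpha$, and hence through $c$. The factorization is unique because $c$ is dense.
\end{proof}

\section{Compactifications and the theorem of Glicksberg} \label{sec: Glicksberg}

Let $\{L_k\mid k\in\Gamma\}$ be nontrivial completely regular frames with Stone-\v{C}ech compactifications $h_k:\beta L_k\to L_k$. Let $L=\bigoplus_kL_k$ and $K=\bigoplus_k\beta L_k$, and let $h:K\to L$ be induced by the $h_k$. The frame $K$ is compact and regular, and $h$ maps the nonzero boxes of $K$ onto the nonzero boxes of $L$. So $h$ is a compactification. In this section we determine when it is the Stone-\v{C}ech compactification. The estimates are pointfree adaptations of those of Glicksberg \cite{Gli59} and Frol\'ik \cite{Fro60}. It is Corollary~\ref{cor: main} that allows us to make assumptions on the factors only.

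\begin{notation}
Until Theorem~\ref{thm: glicksberg} we assume that each $L_k$ is pseudocompact. Then $L$ is feebly compact by Corollary~\ref{cor: main}. We fix $a\cb b$ in $L$ and a scale $(c_q)$ from $a$ to $b$. We extend the scale to all rationals by $c_q=0$ for $q<0$ and $c_q=1$ for $q>1$. For $0\ne w\in L$, let
\[
\rho(w)=\big[\sup\{q\mid w\wedge c_q=0\},\ \inf\{q\mid w\le c_q\}\big].
\]
This is a nonempty closed subinterval of $[0,1]$, which plays the role of the range on $w$ of the function given by the scale. Let $\osc(w)$ be its length, and let $d(w,w')$ be the distance between the intervals $\rho(w)$ and $\rho(w')$.
\end{notation}

\begin{lemma} \label{lem: osc}
Let $w,w',w''\in L$ be nonzero.
\begin{enumerate}
\item If $w'\le w$, then $\rho(w')\subseteq\rho(w)$. Hence shrinking the arguments of $d$ does not decrease it.
\item $d(w,w'')\le d(w,w')+\osc(w')+d(w',w'')$.
\item If $w'$ meets both $w$ and $w''$, then $d(w,w'')\le\osc(w')$.
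\item For each $\eta>0$, $w$ is a join of nonzero boxes $r$ with $\osc(r)<\eta$.
\item $\osc(w)\le\sup\{d(p,p')\mid p,p'\mbox{ are nonzero boxes below }w\}$.
\item If $\osc(w)<1$, then $w\le\lnot a$ or $w\le b$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) are clear. By (1), elements that meet have intersecting intervals, so (3) follows from (2).

(4). Take $n$ with $2/n<\eta$, and let $e_j=c_{j/n}\wedge\lnot c_{(j-2)/n}$. From $c_{(j-2)/n}\prec c_{(j-1)/n}$ we get $c_{j/n}\le e_j\vee c_{(j-1)/n}$. Hence $e_0,\dots,e_{n+1}$ is a cover. Each nonzero box below some $e_j$ has oscillation at most $2/n$.

(5). Let $s<t<t'$ be rationals in the interior of $\rho(w)$. Then $w\wedge c_s\ne0$. Also $w\not\le c_{t'}$, so $w\wedge\lnot c_t\ne0$. Nonzero boxes $p\le w\wedge c_s$ and $p'\le w\wedge\lnot c_t$ satisfy $d(p,p')\ge t-s$.

(6). Either $w\wedge c_q=0$ for some $q>0$, or $w\le c_q$ for some $q<1$.
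\end{proof}

We first show that the function given by the scale depends, up to a small error, on finitely many coordinates.

\begin{lemma} \label{lem: finite}
For each $\varepsilon>0$ there is a finite $F\subseteq\Gamma$ such that $d(p,p')\le\varepsilon$ whenever $p,p'$ are nonzero boxes with the same coordinates in $F$.
\end{lemma}

\begin{proof}
Suppose not, and let $F_0=\varnothing$. Given a finite $F_{n-1}$, choose nonzero boxes $p_n,p_n'$ that agree on $F_{n-1}$ and satisfy $d(p_n,p'_n)>\varepsilon$. Let $F_n$ be the union of $F_{n-1}$ and their supports. The sequence $(p_n)$ is not locally finite. So by Lemma~\ref{lem: osc}(4), some box $r$ with $\osc(r)<\varepsilon$ meets $p_n$ for infinitely many $n$. For one such $n$, the support of $r$ is disjoint from $F_n\setminus F_{n-1}$. Now $p_n'$ agrees with $p_n$ on $F_{n-1}$, the coordinates of $r$ are $1$ on $F_n\setminus F_{n-1}$, and those of $p_n'$ are $1$ outside $F_n$. Thus, $r$ meets $p'_n$ as well, contradicting Lemma~\ref{lem: osc}(3).
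\end{proof}

We next measure the dependence on a single coordinate $k$. Write $L=L_k\oplus M$, where $M=\bigoplus_{j\ne k}L_j$. For nonzero $u,u'\in L_k$, set
\[
\Delta(u,u')=\sup\{d(x\oplus v,x'\oplus v)\mid 0\ne x\le u,\ 0\ne x'\le u',\ 0\ne v\in M\}
\]
and $\delta_k(u)=\Delta(u,u)$. The function $\Delta$ is symmetric and order preserving in each argument.

\begin{lemma} \label{lem: diameter}
Let $u,u',u''\in L_k$ be nonzero and let $\varepsilon>0$.
\begin{enumerate}
\item $\Delta(u,u'')\le\Delta(u,u')+\Delta(u',u'')$.
\item If $u$ meets $u'$, then $\Delta(u,u'')\le\delta_k(u)+\Delta(u',u'')$.
\item The nonzero $w\in L_k$ with $\delta_k(w)\le\varepsilon$ form a cover of $L_k$.
\item There is a finite cover $C$ of $\beta L_k$ by nonzero elements such that $\delta_k(h_k(x))\le\varepsilon$ for each $x\in C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1). Let $x\le u$, $x''\le u''$, and $v\in M$ be nonzero, and let $\eta>0$. Choose a nonzero rectangle $x'\oplus v'\le u'\oplus v$ of oscillation less than $\eta$. By Lemma~\ref{lem: osc}(1,2),
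\[
d(x\oplus v,x''\oplus v)\le d(x\oplus v',x''\oplus v')\le\Delta(u,u')+\eta+\Delta(u',u'').
\]

(2). Apply (1) with $u\wedge u'$ in the middle.

(3). Let $s$ be the join of these elements, and suppose that $s\ne1$. We construct a decreasing sequence of elements $w_n\not\le s$, starting with $w_0=1$. As $w_{n-1}\not\le s$, we have $\delta_k(w_{n-1})>\varepsilon$. So there are nonzero $x,x'\le w_{n-1}$ and $v\in M$ with $d(x\oplus v,x'\oplus v)>\varepsilon$. By Lemma~\ref{lem: coproduct}(2), $w_{n-1}\oplus v\not\le s\oplus1$. Hence there is a nonzero rectangle $w_n\oplus v_n\le w_{n-1}\oplus v$ of oscillation less than $\varepsilon/3$ with $w_n\not\le s$. By Lemma~\ref{lem: osc}(1,2), one of $x,x'$, which we call $x_n$, satisfies
\begin{equation}\label{eq: far}
d(x_n\oplus v_n,w_n\oplus v_n)>\varepsilon/3.
\end{equation}
The sequence $(x_n\oplus v_n)$ is not locally finite. So some rectangle $y\oplus z$ of oscillation less than $\varepsilon/3$ meets both $x_n\oplus v_n$ and $x_m\oplus v_m$, where $n<m$. Then $z$ meets $v_n$, and $y$ meets $w_n$ because $x_m\le w_{m-1}\le w_n$. Therefore, $y\oplus z$ meets $w_n\oplus v_n$. By Lemma~\ref{lem: osc}(3), this contradicts \eqref{eq: far}.

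(4). Let $\eta=\varepsilon/8$ and let $U$ be the cover given by (3) for $\eta$. Choose a maximal $T\subseteq U$ such that $\Delta(t,t')>3\eta$ for distinct $t,t'\in T$. If $w\in U$ meets $t,t'\in T$, then two applications of (2) give $\Delta(t,t')\le3\eta$, so $t=t'$. Since $L_k$ is feebly compact, it follows that $T$ is finite. For $t\in T$ and $r>0$, let
\[
t(r)=\bigvee\{w\ne0\mid\Delta(w,t)\le r\}.
\]
By maximality of $T$, the elements $t(3\eta)$ form a cover. Let $r<r'$. By (2), each nonzero $w$ with $\delta_k(w)\le r'-r$ that meets $t(r)$ lies below $t(r')$. So $t(r)\prec t(r')$ by (3), and hence $t(3\eta)\cb t(4\eta)$. By Theorem~\ref{thm: beta},
\[
(h_k)_*(\lnot t(3\eta))\vee(h_k)_*(t(4\eta))=1\quad\mbox{for each }t\in T.
\]
The meet over $t\in T$ of the first terms is $(h_k)_*(0)=0$. As $T$ is finite, the second terms form a cover $C$ of $\beta L_k$. Their images under $h_k$ are the nonzero elements $t(4\eta)$.

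It remains to bound $\delta_k(t(4\eta))$. Let $x,x'\le t(4\eta)$ and $v\in M$ be nonzero. Then $x$ and $x'$ meet some $w$ and $w'$, respectively, with $\Delta(w,t),\Delta(w',t)\le4\eta$. By Lemma~\ref{lem: osc}(1) and by (1),
\[
d(x\oplus v,x'\oplus v)\le d((x\wedge w)\oplus v,(x'\wedge w')\oplus v)\le\Delta(w,w')\le8\eta=\varepsilon.\qedhere
\]
\end{proof}

\begin{theorem} \label{thm: glicksberg}
Let $\{L_k\mid k\in\Gamma\}$ be nontrivial completely regular frames, and let $h:\bigoplus_k\beta L_k\to\bigoplus_kL_k$ be the canonical map.
\begin{enumerate}
\item If each $L_k$ is pseudocompact, then $h$ is the Stone-\v{C}ech compactification.
\item If $h$ is the Stone-\v{C}ech compactification and $\bigoplus_{j\ne k}L_j$ is infinite, then $L_k$ is pseudocompact.
\end{enumerate}
In particular, if at least two of the frames are infinite, then $h$ is the Stone-\v{C}ech compactification iff each $L_k$ is pseudocompact.
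\end{theorem}

\begin{proof}
(1). Let $a\cb b$ in $L$, and use the notation above. Let $F=\{k_1,\dots,k_m\}$ be given by Lemma~\ref{lem: finite} for $\varepsilon=1/3$. For $k\in F$, let $C_k$ be given by Lemma~\ref{lem: diameter}(4) for $\varepsilon=1/(3m+3)$. The boxes $x$ of $K$ with $x_k\in C_k$ for $k\in F$ and $x_k=1$ otherwise form a cover of $K$. We show that $\osc(h(x))\le2/3$ for each of them. Lemma~\ref{lem: osc}(6) then gives $h_*(\lnot a)\vee h_*(b)=1$, and Theorem~\ref{thm: beta} applies.

Let $p,p'\le h(x)$ be nonzero boxes and let $\eta>0$. For $0\le j\le m$, let $p^j$ be the box that has the coordinates of $p'$ at $k_1,\dots,k_j$ and those of $p$ elsewhere. Replacing $p^j$ by a smaller nonzero box amounts to shrinking some coordinates of $p$ and $p'$. This does not decrease $d(p,p')$ and does not increase any $\osc(p^l)$. Doing so for each $j$ in turn, we may assume that $\osc(p^j)<\eta$ for all $j$.

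We have $p^0=p$. The boxes $p^{j-1}$ and $p^j$ differ only at $k_j$, where both coordinates lie below $h_{k_j}(x_{k_j})$. Hence $d(p^{j-1},p^j)\le1/(3m+3)$. The boxes $p^m$ and $p'$ agree on $F$, so $d(p^m,p')\le1/3$. By Lemma~\ref{lem: osc}(2), $d(p,p')\le2/3+m\eta$. Since $\eta$ is arbitrary, $\osc(h(x))\le2/3$ by Lemma~\ref{lem: osc}(5).

(2). Suppose $L_k$ is not pseudocompact. Then it has an increasing cover $(e_n)$ with no dense member. Passing to a subsequence, we may assume that each $u_n=e_{n+1}\wedge\lnot e_n$ is nonzero. The sequence $(u_n)$ is pairwise disjoint and locally finite. The frame $M=\bigoplus_{j\ne k}L_j$ is regular and infinite, so its boolean algebra of regular elements is infinite. Hence $M$ has a pairwise disjoint sequence $(v_n)$ of nonzero elements. Choose nonzero $u_n'\cb u_n$ and $v_n'\cb v_n$, and set
\[
a=\bigvee_n u'_n\oplus v'_n,\qquad b=\bigvee_nu_n\oplus v_n.
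\]
By Lemma~\ref{lem: locally finite}, $a\cb b$, so $h_*(\lnot a)\vee h_*(b)=1$. Since $K$ is compact, $L$ has a finite cover by rectangles, each of which lies below $\lnot a$ or below $b$. One of them meets both $u'_n\oplus v'_n$ and $u'_m\oplus v'_m$ for some $n\ne m$. This rectangle lies below $b$ and meets $u_n\oplus v_m$. This is impossible, as $u_n\oplus v_m$ does not meet $b$.
\end{proof}

\section{Which compactness properties are productive?} \label{sec: converse}

In this section we prove two converses of Theorem~\ref{thm: main}(1). They show that filters do for locales what ultrafilters do for spaces.

\begin{definition}
Let $\F$ be a filter on $I$. We say that $L$ \emph{clusters along} $\F$ if $\li{\F}a_i\ne1$ whenever $a_i\ne1$ for all $i\in I$.
\end{definition}

For a space this says that each $I$-indexed family of points has a cluster point along $\F$. If $L$ is $\G$-compact for a proper filter $\G\supseteq\F$, then $L$ clusters along $\F$, since $\li{\F}a_i\le\li{\G}a_i$. The following is the analogue of the theorem of Ginsburg and Saks \cite{GS75}.

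\begin{theorem} \label{thm: GS}
For a class $\K$ of regular frames and a filter $\F$ on $I$, the following are equivalent.
\begin{enumerate}
\item Each coproduct of members of $\K$ clusters along $\F$.
\item There is a proper filter $\G\supseteq\F$ on $I$ such that each member of $\K$ is $\G$-compact.
\end{enumerate}
\end{theorem}

\begin{proof}
(2) $\Rightarrow$ (1). This follows from Theorem~\ref{thm: main}(1).

(1) $\Rightarrow$ (2). For a family $m=(m_i)_{i\in I}$ in a frame and $J\subseteq I$, let
\[
\lambda_J(m)=\bigvee_{A\in\F}\ \bigwedge_{i\in A\cap J}m_i.
\]
Then $\lambda_{J\cup J'}(m)=\lambda_J(m)\wedge\lambda_{J'}(m)$, and $\lambda_{I\setminus A}(m)=1$ for $A\in\F$. Call $J$ \emph{negligible} if there are a coproduct $M_J$ of members of $\K$ and a family $m^J$ in $M_J$ such that $m^J_i\ne1$ for all $i$ and $\lambda_J(m^J)=1$. The empty coproduct $\{0,1\}$ is allowed.

Choose such a witness for each negligible $J$. Let $M=\bigoplus_JM_J$ and $m_i=\bigvee_J\iota_J(m_i^J)$. By Lemma~\ref{lem: coproduct}(3), $m_i\ne1$ for each $i$. For negligible $J$ we have $\lambda_J(m)\ge\iota_J(\lambda_J(m^J))=1$. Thus, $J$ is negligible iff $\lambda_J(m)=1$. It follows that the complements of the negligible sets form a filter $\G\supseteq\F$. It is proper because $M$ clusters along $\F$.

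Let $L\in\K$ be nontrivial, let $(a_i)$ be a family in $L$ with $\li{\G}a_i=1$, and let $J=\{i\mid a_i\ne1\}$. We must show that $J$ is negligible. In $M\oplus L$ put $y_i=(m_i\oplus1)\vee(1\oplus a_i)$ for $i\in J$ and $y_i=m_i\oplus1$ otherwise. By Lemma~\ref{lem: coproduct}(3), $y_i\ne1$ for each $i$. For $A\in\F$ and $G\in\G$,
\[
\Big(\bigwedge_{i\in A\setminus G}m_i\Big)\oplus\Big(\bigwedge_{i\in G}a_i\Big)\le\bigwedge_{i\in A\cap J}y_i\le\lambda_J(y).
\]
Taking the join over $A$ and using $\lambda_{I\setminus G}(m)=1$, we get $1\oplus\bigwedge_{i\in G}a_i\le\lambda_J(y)$. Taking the join over $G$ gives $\lambda_J(y)=1$, as required.
\end{proof}

\begin{definition}
A \emph{compactness class} is a class of regular frames that is closed under isomorphic copies, coproducts, closed quotients, and regular subframes, and has a member with more than two elements.
\end{definition}

In localic terms, such a class is closed under products, closed sublocales, and regular images.

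\begin{lemma} \label{lem: Stone}
If $\V$ is a compactness class, then $\Op X_L\in\V$ for every frame $L$.
\end{lemma}

\begin{proof}
Some $M\in\V$ has an element $a\ne0,1$. Choose a nonzero $b\prec a$. Since $a\vee\lnot b=1$, the closed quotient $\up(a\wedge\lnot b)$ has the four-element boolean subframe $\{a\wedge\lnot b,a,\lnot b,1\}$. So $\V$ contains the frame of the discrete space $\{0,1\}$. Localic and topological products of compact Hausdorff spaces agree (see \cite[Ch.~III]{Joh82}). Hence $\V$ contains the frame of $\{0,1\}^L$, and $\Op X_L$ is a closed quotient of it.
\end{proof}

We now prove the analogue of the theorem of Kannan and Soundararajan \cite{KS81}.

\begin{theorem} \label{thm: KS}
\begin{enumerate}
\item For each class $\Phi$ of filters, the regular frames that are $\F$-compact for all $\F\in\Phi$ form a compactness class.
\item Let $\V$ be a compactness class, and let $\Phi$ be the class of filters $\F$ such that each member of $\V$ is $\F$-compact. Then a spatial regular frame belongs to $\V$ iff it is $\F$-compact for all $\F\in\Phi$.
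\end{enumerate}
\end{theorem}

\begin{proof}
(1). Apply Theorem~\ref{thm: main}(1) and Lemma~\ref{lem: permanence}, and note that finite frames are $\F$-compact.

(2). Let $L$ be spatial, regular, and $\F$-compact for all $\F\in\Phi$. We embed $L$ into a member of $\V$. For $y\in Y_L$, let $p_y=\bigvee(L\setminus y)$, so that $p_y\ne1$. For $u\in L$, let $A_u=Y_L\setminus\varphi(u)$.

Let $U$ be an ideal of $L$ that is a cover. Since $A_{u\vee v}=A_u\cap A_v$, the sets $A_u$ with $u\in U$ form a base of a filter $\F_U$ on $Y_L$. We have $u\le p_y$ for $y\in A_u$, so $\li{\F_U}p_y=1$. Thus, $L$ does not cluster along $\F_U$, and so no proper filter containing $\F_U$ belongs to $\Phi$. By Theorem~\ref{thm: GS}, there are $M_U\in\V$ and elements $m^U_y\ne1$ of $M_U$ with $\li{\F_U}m_y^U=1$.

Let $M=\bigoplus_UM_U$ and $m_y=\bigvee_U\iota_U(m_y^U)$. By Lemma~\ref{lem: coproduct}(3), $m_y\ne1$. Setting $n_u=\bigwedge_{y\in A_u}m_y$, we have
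\begin{equation}\label{eq: n}
\bigvee_{u\in U}n_u=1\quad\mbox{for each }U.
\end{equation}
Let $g:M\oplus\Op X_L\to\prod_{y\in Y_L}\up m_y$ be the frame homomorphism determined by
\[
g(x\oplus V)_y=\begin{cases}x\vee m_y&\mbox{if }y\in V,\\ m_y&\mbox{otherwise.}\end{cases}
\]
Let $z=g_*(0)$. By Lemma~\ref{lem: Stone}, $\up z\in\V$, and $g$ restricts to a frame homomorphism on $\up z$. Define a bounded lattice homomorphism $f:L\to\up z$ by $f(a)=(1\oplus\varphi(a))\vee z$.

For $u\in L$, the map $g$ sends $n_u\oplus(X_L\setminus\varphi(u))$ to $0$, since $n_u\le m_y$ for $y\in A_u$. Hence $n_u\oplus1\le f(u)$. By \eqref{eq: n}, $f$ preserves the covers that are ideals. As it preserves finite joins, it preserves all covers. So $f^\circ:L\to\up z$ is a frame homomorphism by Lemma~\ref{lem: limit}.

Now $gf(a)_y$ is $1$ if $a\in y$, and is $m_y\ne1$ otherwise. Since each $y$ is completely prime, $gf$ is a frame homomorphism, and since $L$ is spatial, it is one-to-one. By regularity, $gf^\circ(a)=\bigvee\{gf(b)\mid b\prec a\}=gf(a)$. Therefore, $f^\circ$ is one-to-one, and hence $L\in\V$. The other implication is the definition of $\Phi$.
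\end{proof}

We do not know whether spatiality can be omitted from Theorem~\ref{thm: KS}(2). As it stands, the theorem already singles out countable compactness.

\begin{corollary}
The countably compact regular frames form the largest compactness class that does not contain $\mathcal{P}(\omega)$.
\end{corollary}

\begin{proof}
They form a compactness class by Theorem~\ref{thm: KS}(1), and $\mathcal{P}(\omega)$ is not among them. Let $\V$ be a compactness class with a member $L$ that has an increasing cover $(u_n)$ not containing $1$. Let $\Phi$ be as in Theorem~\ref{thm: KS}(2), let $\F\in\Phi$, and let $I=A_0\supseteq A_1\supseteq\cdots$ be in $\F$. Put $a_i=u_n$ for $i\in A_n\setminus A_{n+1}$ and $a_i=1$ for $i\in\bigcap A_n$. Then $\li{\F}a_i=1$, so $\bigcap A_n\in\F$. Thus, $\F$ is closed under countable intersections. It follows that each Lindel\"of frame is $\F$-compact, and so $\mathcal{P}(\omega)\in\V$ by Theorem~\ref{thm: KS}(2).
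\end{proof}

\section{The examples of Nov\'ak and Terasaka} \label{sec: examples}

By Corollary~\ref{cor: main}, if a product of countably compact regular spaces is not countably compact, then the coproduct of their frames is not spatial. In the classical example the missing part can be exhibited. Recall from \cite{BG07} that the nuclei $j$ on $L$ correspond, in an order-reversing way, to certain closed subsets $N_j$ of $X_L$, called \emph{nuclear} in \cite{ABMZ19}, and that $N_{w_a}=\max(X_L\setminus\varphi(a))$.

\begin{example}
Let $S$ and $T$ be countably compact subspaces of $\beta\omega$ with $S\cap T=\omega$ (see \cite{Nov53,Ter52}). The set $\{(n,n)\mid n\in\omega\}$ is clopen and discrete in $S\times T$, so $S\times T$ is not pseudocompact. Nevertheless, $\Op S\oplus\Op T$ is countably compact.

Let $L=\Op(\beta\omega)$, let $a=\omega\in L$, and let $j_S,j_T$ be the nuclei on $L$ given by $S$ and $T$. Each infinite subset of $\omega$ accumulates in $S$, so $S\setminus\omega$ is dense in $\beta\omega\setminus\omega$. Hence $j_S(a)=a$, and so $j_S\le w_a$. The same holds for $T$. Therefore, the intersection of the sublocales $S$ and $T$, which is the trace of the diagonal on their localic product, contains the sublocale given by $w_a$. This is where the sequence $(n,n)$ clusters.

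The frame $L_{w_a}$ is the atomless boolean algebra of regular open subsets of $\beta\omega\setminus\omega$. So $N_{w_a}$ is a nonempty nuclear set disjoint from $Y_L$. By \cite[Thm.~5.10]{ABMZ19}, the existence of such a set is exactly the obstruction to $N(L)$ being spatial.
\end{example}

We conclude by showing that regularity cannot be dropped from either part of Theorem~\ref{thm: main}. The idea is to remove the pointless sublocales from the previous example by refining the topologies along a well-ordering; compare \cite{NV92}.

\begin{theorem}
There are countably compact scattered Hausdorff spaces $S$ and $S'$ such that $\Op S\oplus\Op S'$ is not feebly compact.
\end{theorem}

\begin{proof}
Let $\mathfrak{c}=2^\omega$. There are $\mathfrak{c}$ countably infinite subsets of $\mathfrak{c}$, and each is bounded. So we can list them, with repetitions, as $E_\alpha$ for $\omega\le\alpha<\mathfrak{c}$ in such a way that $E_\alpha\subseteq\alpha$. Each infinite subset of $\beta\omega$ has $2^{\mathfrak{c}}$ accumulation points (see \cite[Sec.~3.6]{Eng89}). Hence we can recursively define one-to-one maps $e,e':\mathfrak{c}\to\beta\omega$ with the following properties:
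\begin{itemize}
\item $e(n)=e'(n)=n$ for $n\in\omega$, and the ranges of $e$ and $e'$ intersect only in $\omega$;
\item for $\alpha\ge\omega$, $e(\alpha)$ is an accumulation point of $e[E_\alpha]$, and $e'(\alpha)$ is one of $e'[E_\alpha]$.
\end{itemize}
Let $S$ be the set $\mathfrak{c}$ with the topology generated by the initial segments and the sets $e^{-1}(V)$ with $V$ open in $\beta\omega$. Define $S'$ in the same way from $e'$. Both spaces are Hausdorff. They are scattered, since the least element of a nonempty subset is isolated in it. They are countably compact, since $\alpha$ is an accumulation point of $E_\alpha$.

Let $W$ consist of the rectangles $\{n\}\oplus\{n\}$ with $n\in\omega$ and the rectangles $U\oplus U'$ with $U\cap U'\cap\omega=\varnothing$. Each member of $W$ meets at most one $\{n\}\oplus\{n\}$. So it suffices to show that $w=\bigvee W$ is $1$. If $(\alpha,\alpha')$ is not of the form $(n,n)$ with $n\in\omega$, then $e(\alpha)$ and $e'(\alpha')$ have disjoint neighborhoods. Thus, for every $(\alpha,\alpha')$ there is $U\oplus U'\in W$ with $\alpha\in U$ and $\alpha'\in U'$.

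We show by induction that $\alpha\oplus1\le w$ for all $\alpha\le\mathfrak{c}$, where $\alpha$ is viewed as an open initial segment of $S$. The zero and limit steps are clear. Suppose $\alpha<\mathfrak{c}$ and $\alpha\oplus1\le w$. For $\alpha'\in S'$ take $U\oplus U'$ as above. Since $\alpha+1\subseteq\alpha\cup U$,
\[
(\alpha+1)\oplus U'\le(\alpha\oplus1)\vee(U\oplus U')\le w.
\]
The sets $U'$ cover $S'$, so $(\alpha+1)\oplus1\le w$. Consequently, $w=1$, and the rectangles $\{n\}\oplus\{n\}$ form a locally finite sequence of nonzero elements.
\end{proof}

By Simmons' theorem \cite{Sim80}, the frames $N(\Op S)$ and $N(\Op S')$ in this example are boolean, and they are spatial by \cite{ABMZ19}. So neither factor has a nonzero pointless sublocale.

\end{document}
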